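\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ei}{\mathrm{Ei}}
\newcommand{\pv}{\operatorname{PV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{One recurrence for two of Ramanujan's approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan proved that Ramanujan's asymptotic expansions for the exponential function and for the exponential integral have the same coefficients, apart from an alternating sign. We give a short proof that uses only elementary calculus. The two remainders being expanded form the positive and negative halves of a sequence obeying a single first-order recurrence, and this recurrence has just one formal power series solution.
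\end{abstract}

\section{Introduction}
Chapter 12 of Ramanujan's second notebook contains two neighboring entries about truncated series; see \cite[pp.~181--184]{Ber89}. Entry 48 cuts off the Taylor series of $e^n$ at its largest term. Entry 49 cuts off the divergent series of the exponential integral, the principal value $\ei(n):=\pv\int_{-\infty}^n e^u\,du/u$, at its smallest term. For integers $n\geqslant 1$, the remainders $\theta_n$ and $\Psi_n$ are defined by
\begin{align}
 \sum_{j=0}^{n-1}\frac{n^j}{j!}+\frac{n^n}{n!}\,\theta_n&=\frac{e^n}{2},\label{th}\\
 \sum_{j=0}^{n-1}\frac{j!}{n^j}+\frac{n!}{n^n}\,\Psi_n&=\frac{n\,\ei(n)}{e^n}.\label{ps}
\end{align}
As $n\to\infty$ they have asymptotic expansions
\begin{equation}\label{exps}
\begin{aligned}
 \theta_n&\sim\sum_{r\geqslant0}\frac{\rho_r}{n^r}=\frac13+\frac{4}{135n}-\frac{8}{2835n^2}-\cdots,\\
 \Psi_n&\sim\sum_{r\geqslant0}\frac{\psi_r}{n^r}=-\frac13+\frac{4}{135n}+\frac{8}{2835n^2}-\cdots.
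\end{aligned}
\end{equation}
The first remainder was studied in detail by Watson \cite{Wa29}, and the second had already been considered by Stieltjes \cite{St86}. O'Sullivan conjectured in \cite[Conj.~8.4]{OSa} that the resemblance in \eqref{exps} persists to all orders, and proved this as the main result of \cite{OSb}.

\begin{theorem}[O'Sullivan]\label{main}
The coefficients in \eqref{exps} satisfy $\psi_r=(-1)^{r+1}\rho_r$ for every $r\geqslant0$.
\end{theorem}

Two proofs appear in \cite{OSb}. Both begin by reducing the theorem, through saddle-point formulas, Stirling's series and Lagrange inversion, to a quadratic identity for the coefficients of an implicitly defined function. The first establishes that identity with Stirling cycle numbers and second-order Eulerian numbers. The second, outlined by an anonymous referee, does so by evaluating Laplace transforms in terms of incomplete gamma and confluent hypergeometric functions.

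The theorem can also be extracted from Temme's earlier uniform expansions of the incomplete gamma function at positive and negative parameters. In the notation of \cite{Te96}, where $\Gamma^*$ is the scaled gamma function, we have $\theta_n=-\Gamma^*(n)S_n(0)$ and $\Psi_n=T_n(0)/\Gamma^*(n)$. The substitution $a\mapsto-a$ exchanges the asymptotic series of $\Gamma^*(a)$ and $1/\Gamma^*(a)$, and Temme shows in \cite[Sect.~3]{Te96} that it also exchanges those of $S_a(\eta)$ and $T_a(\eta)$. He does this by continuing a contour integral analytically, splitting off an error function, and comparing two differential equations in the uniformizing variable $\eta$.

Our proof shares with Temme's the principle of finding one equation for both signs of the large parameter. Here the equation is a recurrence in $n$ that follows directly from \eqref{th} and \eqref{ps}, so that no contour integrals, coefficient formulas or properties of Stirling's series are needed. Sections \ref{rec} and \ref{proof} contain the whole proof. The statement of Theorem \ref{main} presupposes the known fact that the expansions \eqref{exps} exist; for completeness, Section \ref{exist} recovers this from the same recurrence.

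\section{A recurrence for $\theta_n$ and $\Psi_n$}\label{rec}
Extend $\theta_n$ to negative indices by setting
\[
 \theta_{-m}:=-\Psi_m\qquad(m\geqslant1).
\]

\begin{prop}\label{key}
For all integers $n\neq0,-1$,
\begin{equation}\label{recur}
 \theta_n-\frac1e\Bigl(1+\frac1n\Bigr)^{n}\theta_{n+1}=1-\int_0^1e^{-v}\Bigl(1+\frac vn\Bigr)^{n}\,dv.
\end{equation}
\end{prop}

\begin{proof}
For $m\geqslant1$ put $w_m:=e^{-m}m^m/m!$ and $w_{-m}:=e^m(m-1)!/m^m$. Then
\begin{equation}\label{ratio}
 \frac{w_{n+1}}{w_n}=\frac1e\Bigl(1+\frac1n\Bigr)^n\qquad(n\neq0,-1),
\end{equation}
and the definitions \eqref{th}, \eqref{ps} read
\begin{equation}\label{defs}
 w_m\theta_m=\frac12-e^{-m}\sum_{j=0}^{m-1}\frac{m^j}{j!},\qquad
 w_{-m}\theta_{-m}=e^m\sum_{j=0}^{m-1}\frac{j!}{m^{j+1}}-\ei(m).
\end{equation}
The following functions of $x>0$ have derivatives that telescope:
\begin{alignat*}{2}
 P(x)&:=\frac12-e^{-x}\sum_{j=0}^{m}\frac{x^j}{j!},&\qquad P'(x)&=\frac{e^{-x}x^m}{m!},\\
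 Q(x)&:=e^x\sum_{j=0}^{m-2}\frac{j!}{x^{j+1}}-\ei(x),&\qquad Q'(x)&=-\frac{e^x(m-1)!}{x^m}.
\end{alignat*}
Let $f(v):=P(m+v)$ if $n=m\geqslant1$, and let $f(v):=Q(m-v)$ if $n=-m\leqslant-2$. In both cases, using \eqref{defs} at the endpoints,
\[
 f(0)=w_n(\theta_n-1),\qquad f(1)=w_{n+1}\theta_{n+1},\qquad f'(v)=w_ne^{-v}\Bigl(1+\frac vn\Bigr)^n.
\]
Divide $f(1)-f(0)=\int_0^1f'(v)\,dv$ by $w_n$ and apply \eqref{ratio} to obtain \eqref{recur}.
\end{proof}

For positive $n$ this is a standard way of comparing consecutive Poisson probabilities (see \cite{Te55} for inequalities of that kind), and we claim no novelty for it. What matters here is that $\ei$ continues the same recurrence to negative $n$.

\section{Proof of the main theorem}\label{proof}
Write $z=1/n$. For $|n|\geqslant2$ and $0\leqslant v\leqslant1$ we have, whatever the sign of $n$,
\[
 e^{-v}\Bigl(1+\frac vn\Bigr)^n=\exp\Bigl(-\frac{v^2z}{2}+\frac{v^3z^2}{3}-\frac{v^4z^3}{4}+\cdots\Bigr).
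\]
So \eqref{recur} takes the form
\begin{equation}\label{AB}
 \theta_n-A(1/n)\,\theta_{n+1}=B(1/n)\qquad(|n|\geqslant2),
\end{equation}
where $A(z)=1-z/2+\cdots$ and $B(z)=z/6+\cdots$ are power series converging for $|z|<1$. Since $1/(n+1)=z/(1+z)$, the left side of \eqref{AB} corresponds to the linear operator
\[
 LF(z):=F(z)-A(z)\,F\Bigl(\frac z{1+z}\Bigr)
\]
on formal power series. For each integer $r\geqslant0$,
\begin{equation}\label{lead}
 Lz^r=z^r\Bigl(1-\bigl(1-\tfrac12z+\cdots\bigr)\bigl(1-rz+\cdots\bigr)\Bigr)=\bigl(r+\tfrac12\bigr)z^{r+1}+\cdots.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{exps}, the asymptotic expansions of $\theta_n$ in powers of $z=1/n$, as $n\to+\infty$ and as $n\to-\infty$, are respectively
\[
 F_+(z):=\sum_{r\geqslant0}\rho_rz^r,\qquad F_-(z):=\sum_{r\geqslant0}(-1)^{r+1}\psi_rz^r.
\]
Insert each into \eqref{AB}. Coefficients of asymptotic expansions are unique, so $LF_+=B$ and $LF_-=B$. Hence $L(F_+-F_-)=0$. If $F_+-F_-$ had a first nonzero term $cz^r$, then by \eqref{lead} the series $L(F_+-F_-)$ would begin with the nonzero term $c(r+\tfrac12)z^{r+1}$. Therefore $F_+=F_-$.
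\end{proof}

\section{More on the expansions}\label{exist}
\subsection{Computing the coefficients}
As $B(0)=0$, it follows from \eqref{lead} that $LF=B$ has exactly one formal solution $F(z)=\sum_{r\geqslant0}c_rz^r$: the coefficient of $z^{r+1}$ determines $c_r$ from $c_0,\dots,c_{r-1}$. With
\[
 A(z)=1-\frac z2+\frac{11z^2}{24}-\frac{7z^3}{16}+\cdots,\qquad
 B(z)=\frac z6-\frac{13z^2}{120}+\frac{407z^3}{5040}-\cdots,
\]
the first three equations are
\[
 \frac12c_0=\frac16,\qquad
 \frac32c_1-\frac{11}{24}c_0=-\frac{13}{120},\qquad
 \frac52c_2-\frac{47}{24}c_1+\frac7{16}c_0=\frac{407}{5040}.
\]
They give Ramanujan's values $1/3$, $4/135$ and $-8/2835$.

\subsection{Existence}
We finish by showing, without assuming \eqref{exps}, that $F$ is the asymptotic expansion of $\theta_n$ in both directions. Only a crude initial estimate is required.

\begin{lemma}\label{crude}
We have $w_n\theta_n\to0$ as $n\to\pm\infty$.
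\end{lemma}

\begin{proof}
By \eqref{defs}, $\frac12-w_m\theta_m$ is the probability that a sum of $m$ independent Poisson variables of mean $1$ is less than $m$. This tends to $\frac12$ by the central limit theorem.

For negative indices let $\phi(t):=t-1-\log t$, which is positive for $t>0$, $t\neq1$. Substituting
\[
 \ei(m)=\pv\int_0^\infty\frac{e^{m(1-t)}}{1-t}\,dt,\qquad
 \frac{e^mj!}{m^{j+1}}=\int_0^\infty e^{m(1-t)}t^j\,dt
\]
into \eqref{defs} and summing the geometric progression gives
\[
 w_{-m}\theta_{-m}=\pv\int_0^\infty\frac{e^{-m\phi(t)}}{t-1}\,dt
 =\int_0^{1/2}\frac{e^{-m\phi(1+s)}-e^{-m\phi(1-s)}}{s}\,ds+\int_{I}\frac{e^{-m\phi(t)}}{t-1}\,dt,
\]
where $I:=(0,\frac12)\cup(\frac32,\infty)$. The two integrands on the right tend to $0$ pointwise as $m\to\infty$, and the second is dominated by $2te^{1-t}$. For $a,b>0$ we have $|e^{-ma}-e^{-mb}|\leqslant|\log(a/b)|$, as is seen by integrating $me^{-mu}\leqslant1/u$. So the first is dominated by $s^{-1}|\log(\phi(1+s)/\phi(1-s))|$, which is bounded because $\phi(1\pm s)=\frac12s^2(1+O(s))$. Dominated convergence completes the proof.
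\end{proof}

\begin{prop}
Fix an integer $R\geqslant1$ and let $F_R(z):=\sum_{r=0}^{R-1}c_rz^r$. Then $\theta_n=F_R(1/n)+O(|n|^{-R})$ as $n\to\pm\infty$.
\end{prop}

\begin{proof}
The series $B-LF_R$ converges near $z=0$. It equals $L(F-F_R)$, and so is $O(z^{R+1})$ by \eqref{lead}. Also $w_n\asymp|n|^{-1/2}$, by the leading term of Stirling's formula. Put $\varepsilon_n:=w_n(\theta_n-F_R(1/n))$. Then \eqref{ratio} and \eqref{AB} give
\[
 \varepsilon_k-\varepsilon_{k+1}=w_k\cdot(B-LF_R)(1/k)=O\bigl(|k|^{-R-3/2}\bigr)\qquad(k\to\pm\infty),
\]
while $\varepsilon_k\to0$ in both directions by Lemma \ref{crude}. Summing over $k\geqslant n$ when $n$ is positive, and over $k<n$ when $n$ is negative, shows that $\varepsilon_n=O(|n|^{-R-1/2})$. Now divide by $w_n$.
\end{proof}

Thus both expansions in \eqref{exps} exist to all orders, with $\rho_r=c_r$ and $\psi_r=(-1)^{r+1}c_r$.

{\small
\begin{thebibliography}{Tem96}

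\bibitem[Ber89]{Ber89}
Bruce~C. Berndt.
\newblock {\em Ramanujan's notebooks. Part II}.
\newblock Springer-Verlag, New York, 1989.

\bibitem[O'Sa]{OSa}
Cormac O'Sullivan.
\newblock Ramanujan's approximation to the exponential function and generalizations.
\newblock arXiv:2205.08504.

\bibitem[O'Sb]{OSb}
Cormac O'Sullivan.
\newblock Stirling's approximation and a hidden link between two of Ramanujan's approximations.
\newblock arXiv:2208.02898.

\bibitem[Sti86]{St86}
T.~J. Stieltjes.
\newblock {\em Recherches sur quelques s\'eries semi-convergentes}.
\newblock Thesis, Gauthier-Villars, Paris, 1886.

\bibitem[Tei55]{Te55}
Henry Teicher.
\newblock An inequality on Poisson probabilities.
\newblock {\em Ann. Math. Statist.}, 26:147--149, 1955.

\bibitem[Tem96]{Te96}
N.~M. Temme.
\newblock Uniform asymptotics for the incomplete gamma functions starting from negative values of the parameters.
\newblock {\em Methods Appl. Anal.}, 3:335--344, 1996. arXiv:math/9603218.

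\bibitem[Wat29]{Wa29}
G.~N. Watson.
\newblock Theorems stated by Ramanujan (V): Approximations connected with $e^x$.
\newblock {\em Proc. London Math. Soc. (2)}, 29:293--308, 1929.

\end{thebibliography}
}

\end{document}
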